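\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\fr}{\mathfrak}
\newcommand{\sH}{\mathscr H}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Archimedean Zeta Integrals for Discrete Series of Classical Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22E45; Secondary 11F27, 11F67}

\begin{document}

\begin{abstract}
We evaluate the zeta integral that pairs a joint harmonic of the Weil representation with the lowest $K$-type of a discrete series. The answer is a product over the positive roots. It is valid for $U(p,q)$, $Sp_{2n}(\R)$, $O^*(2n)$, $O(p,q)$ and $Sp(p,q)$, for holomorphic and non-holomorphic discrete series alike, and for any size of the other member of the dual pair. The proof uses Flensted-Jensen duality and a heat flow to reduce the problem to three Gindikin--Karpelevich integrals.
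\end{abstract}

\maketitle

\section{Introduction}

The Rallis inner product formula expresses the norm of a global theta lift as a special value of a standard $L$-function times finitely many local zeta integrals. Arithmetic applications require the exact values of these integrals; see \cite{HLS}. Consider a real place, with dual pair $(G,G')$ and Weil representation $\omega$, at which the given representation is a discrete series $\pi$. Let $\sigma$ be its lowest $K$-type and $\psi_\pi(g)=\operatorname{Tr}(P_\sigma\pi(g)P_\sigma)$, where $P_\sigma$ is the projection onto $\sigma$. The natural test vector is a joint harmonic $\phi$ of type $\sigma$, and the local integral is
\begin{equation}\label{zeta}
\int_G(\omega(g)\phi,\phi)\,\overline{\psi_\pi(g)}\,dg .
\end{equation}
If the first factor is square integrable, this equals $\|P_\pi\phi\|^2/d(\pi)$. Here $d(\pi)$ is the formal degree and $P_\pi$ is the orthogonal projection onto the $\pi$-isotypic subspace of $\omega$. By Schur's lemma $\|P_\pi\phi\|=c_\pi\|\phi\|$ with $c_\pi$ independent of $\phi$, and the problem is to find $c_\pi$.

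J.-S.~Li \cite{Li} used Flensted-Jensen's formula \cite{FJ2} for $\psi_\pi$ to prove that $c_\pi>0$ when $G$ is the smaller member of the pair. The positivity behind his argument was extended to operator-valued coefficients by Sun \cite{Sun}. For unitary pairs of equal size, D.~Liu \cite{Liu} computed $c_\pi$ for $U(2,1)$, following B.~Lin's treatment of $U(1,1)$. Lin and Liu \cite{LL} then computed it for the holomorphic discrete series of $U(n,1)$, and left the other discrete series of that group open. In higher rank, doubling integrals of holomorphic discrete series have been evaluated, for particular sections, by Garrett \cite{Ga}, Z.~Liu \cite{ZL} and Eischen--Liu \cite{EL}. Related integrals for scalar Berezin kernels were evaluated by Neretin \cite{Ner}. For unitary groups we know of no earlier evaluation of \eqref{zeta} for a non-holomorphic discrete series beyond $U(2,1)$.

In this paper we determine $c_\pi$ in general. The irreducible dual pairs in which $G$ is infinite and has a discrete series belong to the five families in the table below. Let $K$ be a maximal compact subgroup of $G$, and let $\widetilde G,\widetilde K$ be the metaplectic covers. Let $\pi$ be a genuine discrete series of $\widetilde G$ with Harish-Chandra parameter $\lambda$. Write $\Delta^+=\Delta_c^+\cup\Delta_n^+$ for the compact and noncompact roots that are positive on $\lambda$, with half sums $\rho=\rho_c+\rho_n$. We take $\Delta_c^+$ to be the standard system. The lowest $\widetilde K$-type $\sigma$ has highest weight $\Lambda=\lambda+\rho_n-\rho_c$. Put $t^\pm=\max(\pm t,0)$, and attach an integer $\ell_\beta$ to each noncompact root $\beta$ as follows.
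\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|l|l}
(G,G')&\Lambda&\beta&\ell_\beta\\ \hline
U(p,q),\ U(r,s)&\sum(x_i+\frac{r-s}2)e_i&e_i-f_j&x_i^++y_j^-+r-q-i+j\\
&\quad+\sum(y_j-\frac{r-s}2)f_j&f_j-e_i&x_i^-+y_j^++s-p+i-j\\ \hline
Sp_{2n}(\R),\ O(r,s)&\sum(x_i+\frac{r-s}2)e_i&e_i+e_j&x_i^++x_j^++r-i-j\\
&&-e_i-e_j&x_i^-+x_j^-+s+i+j-2n-2\\ \hline
O^*(2n),\ Sp(r,s)&\sum(x_i+r-s)e_i&e_i+e_j&x_i^++x_j^++2r+2-i-j\\
&&-e_i-e_j&x_i^-+x_j^-+2s+i+j-2n\\ \hline
O(p,q),\ Sp_{2m}(\R)&\sum a_ie_i+\sum b_jf_j&e_i+f_j&a_i+b_j+m+1-i-j\\ \hline
Sp(p,q),\ O^*(2m)&\sum a_ie_i+\sum b_jf_j&e_i+f_j&a_i+b_j+m+1-i-j
\end{array}
\]
In the first three families the additive character is chosen so that the vacuum has the weight obtained by setting all $x_i,y_j$ equal to $0$. One has $i\le j$ in the second family and $i<j$ in the third.

In the last two families the defining representation splits under $K$ into blocks of dimensions $(P,Q)=(p,q)$, respectively $(2p,2q)$. Their weights are $e_1,\dots,e_P$ and $f_1,\dots,f_Q$, with $e_{P+1-i}=-e_i$ and $f_{Q+1-j}=-f_j$. The partitions $a,b$, padded with zeros, are Weyl's labels for $\sigma$ divided by the character of $\widetilde K$ on the vacuum. For $O(p,q)$ the parameter $\lambda$ is only defined up to conjugation by $K$, and we take the conjugate that gives the $\Lambda$ in the table.

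In all cases $(\ ,\ )$ is the inner product on weights for which the standard coordinates are orthonormal.

\begin{theorem}\label{main}
Let $(G,G')$ be any pair in the table, and let $\pi$ be any genuine discrete series of $\widetilde G$ whose lowest $\widetilde K$-type occurs in the space of joint harmonics. Then $\ell_\beta>0$ for all $\beta\in\Delta_n^+$, and
\[
c_\pi^2=\prod_{\alpha\in\Delta_c^+}\frac{(\lambda,\alpha)}{(\Lambda+\rho_c,\alpha)}\ \prod_{\beta\in\Delta_n^+}\frac{(\lambda,\beta)}{\ell_\beta}.
\]
In particular $\pi$ is a subrepresentation of $\omega$.
\end{theorem}

The hypothesis on the lowest $\widetilde K$-type is just what is needed for $c_\pi$ to be defined. Nothing is assumed about the size of $G'$, so $\omega$ need not be tempered for $\widetilde G$. In Section 5 we also insert the complex variable $z$ of the doubling method into \eqref{zeta}, and show that its only effect is to replace each $\ell_\beta$ by $z+\ell_\beta$ (Theorem A).

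For unitary groups of equal size, which is the setting of \cite{Liu,LL}, every genuine discrete series is covered and the answer can be written in terms of $\lambda$ alone. We use the notation $(t)_k=t(t+1)\cdots(t+k-1)$.

\begin{theorem}\label{equal}
Let $G=U(p,q)$, $n=p+q$, and let $\lambda=(\lambda_1,\dots,\lambda_p;\lambda_{p+1},\dots,\lambda_n)$ have distinct entries in $\frac12+\mathbb Z$, decreasing in each of the two blocks. Let $G'=U(r,n-r)$, where
\[
r=\#\{i\le p:\lambda_i>0\}+\#\{i>p:\lambda_i<0\}.
\]
Let $\nu_i$ be the number of $j$ in the block not containing $i$ such that $0<\lambda_j/\lambda_i<1$, and put $\kappa_i=\lambda_i+\nu_i\sgn\lambda_i$. Then the lowest $\widetilde K$-type of the discrete series $\pi$ with parameter $\lambda$ occurs in the joint harmonics, and
\[
c_\pi^2=\frac{\prod_{i<j}|\lambda_i-\lambda_j|}{\prod_i\big(|\lambda_i|+\frac12\big)_{\nu_i}\ \prod'_{i<j}|\kappa_i-\kappa_j|},
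\]
where $\prod'$ runs over the pairs that lie in the same block or satisfy $\lambda_i\lambda_j<0$.
\end{theorem}

By theta dichotomy \cite{P}, this $G'$ is the only group of size $n$ for which $\pi$ occurs.

The paper is organized as follows. Section 2 recalls joint harmonics, the Gindikin--Karpelevich formula and Flensted-Jensen duality. The duality turns a matrix coefficient into a scalar function on a quotient $N/N_K$ of a complex unipotent group. In Section 3 we compute this function for a joint harmonic. It is positive, and its integral is a Gindikin--Karpelevich integral for a larger group $M\supset G$.

In Section 4 we show that the semigroup generated by the Casimir operator becomes a flow on $N/N_K$ that preserves positivity and total mass, with the discrete series as its equilibrium. This gives $\|P_\pi\phi\|^2$ without any estimate for the decay of matrix coefficients. The use of the duality to transfer functions of central operators is known from the multiplier theorem \cite{BFS}. Section 5 contains the proofs of the main results.

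\section{Preliminaries}

Complexified Lie algebras are written $\fr g=\fr k\oplus\fr p$, and their real forms carry a subscript $0$. We fix a compact Cartan subalgebra $\fr t_0\subset\fr k_0$. From now on $\pi$ and $\sigma$ are as in Theorem \ref{main}.

\subsection{Dual pairs and joint harmonics}

Let $M=G\times G$ in the first three families, $M=U(p,q)$ in the fourth, and $M=U(2p,2q)$ in the fifth. Then $G\subset M$, diagonally in the first three cases, and $\omega$ extends to a cover of $M$. The image of $M$ in the symplectic group is the centralizer of a maximal compact subgroup $K'$ of $G'$; if $rs=0$, one factor of $M$ acts trivially.

Write $\fr m=\fr k_M\oplus\fr p_M^+\oplus\fr p_M^-$, where $\fr p_M^-$ lowers the degree of polynomials in the Fock model. The kernel of $\fr p_M^-$ is the space $\sH(K')$ of $K'$-harmonics. The space $\sH(K)$ is defined symmetrically, and $\sH=\sH(K)\cap\sH(K')$ is the space of joint harmonics. Its $\sigma$-isotypic part $\sH_\sigma$ is irreducible under $\widetilde K\times\widetilde K'$ \cite[\S3]{Ho1}. For $(U(p,q),U(r,s))$, the type $\sigma$ occurs in $\sH$ if and only if
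\begin{equation}\label{occur}
\#\{i:x_i>0\}+\#\{j:y_j<0\}\le r,\qquad \#\{i:x_i<0\}+\#\{j:y_j>0\}\le s
\end{equation}
(see \cite{Li,P}).

The centralizer $\fr t_M$ of $\fr t$ in $\fr k_M$ is a Cartan subalgebra of $\fr m$. In the first three families $\fr t_M=\fr t\oplus\fr t$. The roots of $\fr p_M^+$ are then $(\beta,0)$ for $\beta$ in the upper line of the table, and $(0,\beta)$ for $\beta$ in the lower line. In the last two families $\fr t_M^*$ has standard coordinates $\tilde e_i,\tilde f_j$ restricting to $e_i,f_j$, and the roots of $\fr p_M^+$ are $\tilde e_i+\tilde f_j$. In every case each noncompact root $\beta$ of $\fr g$ is the restriction of exactly one root $\tilde\beta$ of $\fr p_M^+$.

Give $\fr g$ and $\fr m$ the invariant forms $B_{\fr g}$ and $B_{\fr m}$ that make the standard coordinates orthonormal. Then $B_{\fr m}|_{\fr g}=2B_{\fr g}$. Let $Y\mapsto Y^*$ be the adjoint with respect to the compact real form. For the Hermitian forms $B(Y,Y^*)$,
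\begin{equation}\label{isom}
\text{the projection }\fr p\to\fr p_M^+\text{ is a $K$-equivariant isometric isomorphism.}
\end{equation}
This is clear when $M=G\times G$. In the other two cases the projection takes a matrix to one of its two off-diagonal blocks, which determine each other and have equal norm.

Choose $\xi\in\sqrt{-1}\fr t_0$ generic and close to $\Lambda+2\rho_c=\lambda+\rho$. In the last two families we also require the sequences $e_i(\xi)$ and $f_j(\xi)$ to be strictly decreasing, which our normalization of $\Lambda$ allows. Then $\xi$ is regular in $\fr m$ and positive on $\Delta^+$. Define two positive systems for $\fr m$:
\[
R'=\{\gamma:\gamma(\xi)>0\},\qquad R=\big(R'\cap\Delta(\fr k_M)\big)\cup\Delta(\fr p_M^-).
\]
Note that $R'\setminus R=\{\tilde\beta:\beta\in\Delta_n^+\}$. Let $\rho_R$ be the half sum of $R$. Define $\Lambda_M\in\fr t_M^*$ by
\[
\Lambda_M=\begin{cases}
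\big((x^++\frac r2;\,-y^--\frac r2),\ (-x^--\frac s2;\,y^++\frac s2)\big),&G=U(p,q),\\
(x^++\frac r2,\ -x^--\frac s2),&G=Sp_{2n}(\R),\\
(x^++r,\ -x^--s),&G=O^*(2n),\\
\sum(a_i+\frac m2)\tilde e_i+\sum(b_j+\frac m2)\tilde f_j,&G=O(p,q),\ Sp(p,q),
\end{cases}
\]
where the operations are performed coordinatewise.

\begin{lemma}\label{hw}
Every $\Delta_c^+$-highest vector of weight $\Lambda$ in $\sH_\sigma$ is an $R$-highest vector for $\fr m$, of weight $\Lambda_M$. Moreover $\ell_\beta=(\Lambda_M+\rho_R,\tilde\beta)$.
\end{lemma}

\begin{proof}
Let $\fr l$ be the centralizer of $K$ in the degree-preserving part of the complex symplectic Lie algebra. It commutes with $\fr k_M$ \cite[\S3]{Ho1}. We use the description of harmonic polynomials for the compact classical groups in \cite{KV} and \cite[Ch.~2--3]{Ho2}. The $\sigma$-isotypic part of $\sH(K)$ is the tensor product of $\sigma$ with an irreducible $\fr l$-module. Its joint highest weight vector is a product of corner minors of the matrices of variables. This product is a highest weight vector for $\fr k_M$ as well, and its weight is $\Lambda_M$.

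The other $\Delta_c^+$-highest vectors of weight $\Lambda$ in this isotypic part are obtained from it by applying $U(\fr l)$. So they too are $\fr k_M$-highest of weight $\Lambda_M$. Those in $\sH$ are also killed by $\fr p_M^-$, which proves the first assertion.

The second follows from the values of $(\rho_R,\tilde\beta)$. In the upper lines of the first three families these are $j-i-q$, $-i-j$ and $2-i-j$. In the lower lines they are $i-j-p$, $i+j-2n-2$ and $i+j-2n$. In the last two families the value is $1-i-j$.
\end{proof}

\subsection{The Gindikin--Karpelevich formula}

Let $H$ be one of the connected complex groups $G_\C$, $K_\C$, $M_\C$, and let $X_H=\{g^*g:g\in H\}$ be its symmetric space. For a closed set $S$ of roots contained in a positive system, let $N_S$ be the corresponding unipotent subgroup. We give its Lie algebra the Lebesgue measure defined by $B(Y,Y^*)$, scaled so that the unit disc of a complex line has area $1$, and transport this to $N_S$ by $\exp$.

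Let $R_1$ be a positive system. Each point of $X_H$ is uniquely $n^*an$ with $n\in N_{R_1}$ and $a$ a positive element of the Cartan subgroup. For a real weight $\mu$ put
\[
E^{R_1}_\mu(n^*an)=a^\mu .
\]
If $R_2$ is another positive system and $S=R_2\setminus R_1$, then
\begin{equation}\label{GK}
\int_{N_S}E^{R_1}_\mu(n^*n)\,dn=\prod_{\gamma\in S}\frac1{(\mu+\rho_{R_1},\gamma)}
\end{equation}
provided all the factors are positive. Otherwise the integral is infinite. This is the Gindikin--Karpelevich formula for a complex group; see \cite[Ch.~IV, \S6]{He}. Its proof reduces the integral to a product of integrals of rank one. With our measure each of these has the form
\[
\frac{2}{\pi(\gamma,\gamma)}\int_\C(1+|w|^2)^{-1-2(\mu+\rho_{R_1},\gamma)/(\gamma,\gamma)}\,dw=\frac1{(\mu+\rho_{R_1},\gamma)},
\]
which accounts for the absence of a constant in \eqref{GK}.

Put $X=X_{G_\C}$, $N=N_{\Delta^+}$, $N_K=N_{\Delta_c^+}$ and $A=\exp(\sqrt{-1}\fr t_0)$. The space $N/N_K$ has the quotient measure. We give $X$ the metric that is invariant under $x\mapsto g^*xg$ and equals $B_{\fr g}$ at $1$, and denote its Laplacian by $L$. Let $\Omega$ be the Casimir element of $B_{\fr g}$. For a function $f$ holomorphic near a point of $X$ in $G_\C$,
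\begin{equation}\label{cas}
L(f|_X)=(\Omega f)|_X .
\end{equation}
Indeed, this holds at $1$ in exponential coordinates, and both sides commute with $x\mapsto g^*xg$. Applying \eqref{cas} to highest weight matrix coefficients gives
\begin{equation}\label{eig}
LE^{R_1}_\mu=\big(|\mu+\rho_{R_1}|^2-|\rho|^2\big)E_\mu^{R_1}
\end{equation}
for dominant integral $\mu$. Since the eigenvalue is a polynomial in $\mu$, this holds for all $\mu$.

\subsection{Flensted-Jensen duality}

Let $G_0$ and $K_0$ be the identity components of $\widetilde G$ and $\widetilde K$. Let $\pi_\lambda$ be the discrete series of $G_0$ with parameter $\lambda$. Its lowest $K_0$-type $(\tau,V_\tau)$ has highest weight $\Lambda$ and multiplicity one. Fix a unit highest weight vector $v\in V_\tau$.

A continuous function $\Phi:G_0\to\operatorname{End}V_\tau$ is called \emph{spherical} if $\Phi(k_1gk_2)=\tau(k_1)\Phi(g)\tau(k_2)$ for $k_1,k_2\in K_0$. By Mostow's decomposition \cite{Mo}, the map $(J,Y)\mapsto e^Je^Ye^J$ is an analytic diffeomorphism $\sqrt{-1}\fr k_0\times\fr p_0\to X$. Following \cite{FJ1,FJ2}, define
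\[
\Phi^d(e^Je^Ye^J)=e^{\tau(J)}\Phi(e^Y)e^{\tau(J)}.
\]
Then $\Phi^d(k^*xk)=\tau(k)^*\Phi^d(x)\tau(k)$ for $k\in K_\C$; the sign ambiguity of $\tau(k)$ cancels. The scalar function $f_\Phi(x)=(\Phi^d(x)v,v)$ therefore satisfies
\begin{equation}\label{equiv}
f\big((ua)^*x(ua)\big)=a^{2\Lambda}f(x),\qquad u\in N_K,\ a\in A .
\end{equation}
Every point of $X$ is uniquely $(na)^*(na)$ with $n\in N$ and $a\in A$. Hence functions $f$ satisfying \eqref{equiv} correspond bijectively to functions $F$ on $N/N_K$, by $F(n)=f(n^*n)$. We write $F_\Phi$ for the function corresponding to $f_\Phi$.

\begin{lemma}\label{dual}
Let $\Phi$ be spherical.
\begin{enumerate}
\item $F_\Phi$ determines $\Phi$.
\item $|f_\Phi(x)|\le\|\Phi\|_\infty\,e^{C\operatorname{dist}(1,x)}$, where $C$ depends only on $\tau$.
\item If $\Phi$ is real analytic, then near each point of $\exp\fr p_0$ the function $\Phi^d$ is the restriction to $X$ of the holomorphic extension of $\Phi$. Moreover $(\Omega\Phi)^d=L\Phi^d$ on $X$.
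\end{enumerate}
\end{lemma}

\begin{proof}
(1) The function $(\Phi(e^Y)\tau(k)v,\tau(k')v)$ is holomorphic in $k$ and antiholomorphic in $k'$. It is therefore determined by its values $f_\Phi(k^*e^Yk)$ on the diagonal. The vectors $\tau(k)v$ span $V_\tau$.

(2) The point $e^{2J}$ is the orthogonal projection of $x=e^Je^Ye^J$ to the totally geodesic submanifold $X_{K_\C}$. Since $X$ has nonpositive curvature, $2|J|\le\operatorname{dist}(1,x)$.

(3) The holomorphic extension is spherical for elements of $K_\C$ near $1$, which gives the first assertion. By \eqref{cas}, the second holds on $\exp\fr p_0$. It then holds on $X$ by $K_\C$-equivariance.
\end{proof}

If $\Pi$ is a unitary representation of $G_0$ and $\iota:V_\tau\to\Pi$ is a $K_0$-map, then $\Phi_\iota(g)=\iota^*\Pi(g)\iota$ is bounded and spherical. We denote the associated scalar functions by $f_\iota$ and $F_\iota$. Note that $F_\iota(1)=\|\iota v\|^2$.

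\section{Matrix coefficients of the Weil representations}

In this section $\iota:V_\tau\to\sH_\sigma$ is an isometric $K_0$-map and $\phi=\iota v$.

\subsection{The dual function of a joint harmonic}

\begin{proposition}\label{weil}
The function $f_\iota$ is the restriction of $E^R_{\Lambda_M}$ to $X\subset X_{M_\C}$. In particular $F_\iota>0$.
\end{proposition}

\begin{proof}
Polynomials in the Fock model are analytic vectors. Hence both functions are real analytic on $X$, and it is enough to compare them near $1$. The function $(\omega(g)\phi,\phi)$ extends holomorphically to a neighbourhood of $1$ in $M_\C$. By Lemma \ref{hw} the extension is right invariant under $N_R$ and transforms by $\Lambda_M$ under the Cartan subgroup. By unitarity it is also left invariant under the opposite group $N_R^*$. Its value at $n^*an$ is thus $a^{\Lambda_M}$. By Lemma \ref{dual}(3), its restriction to $X$ is $f_\iota$.
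\end{proof}

\begin{proposition}\label{mass}
If $\ell_\beta>0$ for all $\beta\in\Delta_n^+$, then
\[
\int_{N/N_K}F_\iota=\prod_{\beta\in\Delta_n^+}\ell_\beta^{-1}.
\]
Otherwise the integral is infinite.
\end{proposition}

\begin{proof}
Put $N'=N_{R'}$, $N''=N_{R'\cap R}$ and $S=R'\setminus R$. The function $E^R_{\Lambda_M}(n^*n)$ on $N'$ is right $N''$-invariant. The map $N_S\to N'/N''$ is a bijection, and it carries $dn$ to an $N'$-invariant measure.

Since $\xi$ is positive on $\Delta^+$, we have $N\subset N'$, and $N_K\subset N''$. At the base point, the differential of $N/N_K\to N'/N''$ is the projection $\fr p\to\fr p_M^+$, restricted to the positive eigenspaces of $\xi$. By \eqref{isom} it is an isometric isomorphism. Thus the $N$-orbit of the base point of $N'/N''$ is open. It is also closed, being an orbit of a unipotent group on an affine variety. Its stabilizer is connected with the same Lie algebra as $N_K$, so it equals $N_K$.

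Hence $N/N_K\to N'/N''$ is an isomorphism. It preserves measure, because the two measures are $N$-invariant and agree at the base point. By Proposition \ref{weil},
\[
\int_{N/N_K}F_\iota=\int_{N_S}E^R_{\Lambda_M}(n^*n)\,dn .
\]
Now apply \eqref{GK} and Lemma \ref{hw}, recalling that $S=\{\tilde\beta:\beta\in\Delta_n^+\}$.
\end{proof}

\subsection{Enlarging $G'$}

For $k\in K$ and $Y\in\fr p_0$ put
\[
h(ke^Y)=\det(\cosh Y)^{-\delta}.
\]
Here $Y$ acts on the defining complex representation of $\fr g$, and $\delta=1$ for $U(p,q)$, while $\delta=\frac12$ for the other families. Then $0<h\le1$, and $h$ decays exponentially in $|Y|$.

Let $j$ be a positive multiple of $4$. Enlarge $G'$ by replacing $(r,s)$ with $(r+j,s+j)$ in the first two families and with $(r+\frac j2,s+\frac j2)$ in the third, and by replacing $m$ with $m+j$ in the last two. The new Weil representation of $\widetilde G$ is $\omega\otimes\omega_j$, where $\omega_j$ belongs to the added space.

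\begin{lemma}\label{twist}
For $\phi'\in\sH_\sigma$, the vector $\phi'\otimes1$ is a joint harmonic of type $\sigma$ for the enlarged pair, with matrix coefficient $(\omega(g)\phi',\phi')h(g)^j$. This coefficient is square integrable for large $j$. The enlargement replaces each $\ell_\beta$ by $\ell_\beta+j$.
\end{lemma}

\begin{proof}
The vacuum $1$ of $\omega_j$ is fixed by $\widetilde K$. Its matrix coefficient at $e^Y$ is $\det(\cosh Y)^{-1/4}$, the determinant being taken on the added real symplectic space. This equals $h(e^Y)^j$. The operators defining the joint harmonics of the enlarged pair are sums of the old operators and of terms that differentiate a new variable, so they kill $\phi'\otimes1$. The remaining assertions follow from the decay of $h$ and from the table.
\end{proof}

\section{Matrix coefficients of the discrete series}

Put $\chi=|\lambda|^2-|\rho|^2$, the eigenvalue of $\Omega$ on $\pi_\lambda$. On a unitary representation $\Pi$ of $G_0$, the operator $\Omega$ is essentially self-adjoint on smooth vectors, and its closure commutes with $\Pi(G_0)$. Let $\mathcal Q$ be the orthogonal projection onto the kernel of $\Omega-\chi$.

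We need two classical facts. Parthasarathy's formula \cite{Pa} says that the square of the Dirac operator with coefficients in the type of highest weight $\lambda-\rho_c=\Lambda-\rho_n$ is $\chi-\Omega$. This type occurs in the tensor product of $\tau$ with the spin module. Therefore:

\smallskip
\noindent(D1) In every unitary representation, $\Omega\le\chi$ on the $\tau$-isotypic subspace.

\smallskip
\noindent The $L^2$-kernel of this Dirac operator on $G_0/K_0$ is $\pi_\lambda$ \cite[Theorem 9.3]{AS}. Therefore:

\smallskip
\noindent(D2) In the regular representation of $G_0$, a $\tau$-isotypic vector killed by $\Omega-\chi$ lies in the $\pi_\lambda$-isotypic subspace.

\smallskip
\noindent The compact center of $U(p,q)$ causes no difficulty here, as it acts by a character on $\tau$-isotypic vectors.

\subsection{A heat flow on $N/N_K$}

Let $e^{tL}$ denote integration against the heat kernel of $X$, which is strictly positive and has Gaussian decay. A solution of the heat equation that grows at most exponentially in $\operatorname{dist}(1,x)$, locally uniformly in $t\ge0$, is determined by its initial value \cite[Theorem 11.9]{Gr}. Such a solution is therefore given by $e^{tL}$. In particular, \eqref{eig} gives
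\begin{equation}\label{heatE}
e^{tL}E^{R_1}_\mu=e^{t(|\mu+\rho_{R_1}|^2-|\rho|^2)}E^{R_1}_\mu .
\end{equation}

Since $e^{tL}$ commutes with isometries, it preserves the condition \eqref{equiv}. So for $t>0$ we may let $T_t$ be the operator $e^{-t\chi}e^{tL}$, regarded as acting on nonnegative measurable functions on $N/N_K$. It is order preserving, and $T_tF>0$ everywhere unless $F=0$ almost everywhere. In the rest of this section, an integral with no indicated domain is over $N/N_K$.

\begin{lemma}\label{conserve}
For all $F\ge0$ one has $\int T_tF=\int F$.
\end{lemma}

\begin{proof}
Identify $NA$ with $X$ by $y\mapsto y^*y$, and let $p_t$ be the heat distribution started at $1$, viewed as a measure on $NA$. Let $f$ correspond to $F$. If $y=n'a$ and $n\in N$, then $yn=(n'ana^{-1})a$. Hence
\[
T_tF(n)=e^{-t\chi}\int_{NA}f\big((yn)^*(yn)\big)\,dp_t(y)=e^{-t\chi}\int_{NA}a^{2\Lambda}F(n'ana^{-1})\,dp_t(n'a).
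\]
The measure on $N/N_K$ is left invariant, and conjugation by $a$ has Jacobian $a^{4\rho_n}$. So
\[
\int T_tF=e^{-t\chi}\int_{NA}a^{2\Lambda-4\rho_n}\,dp_t(n'a)\cdot\int F
=e^{-t\chi}\big(e^{tL}E^{\Delta^+}_{\Lambda-2\rho_n}\big)(1)\int F .
\]
Since $\Lambda-2\rho_n+\rho=\lambda$, the lemma follows from \eqref{heatE}.
\end{proof}

\begin{lemma}\label{flow}
Let $\iota:V_\tau\to\Pi$ be a $K_0$-map into a unitary representation, with $F_\iota\ge0$. Then $T_tF_\iota\to F_{\mathcal Q\iota}$ pointwise as $t\to\infty$, and $T_tF_{\mathcal Q\iota}=F_{\mathcal Q\iota}$ for all $t>0$.
\end{lemma}

\begin{proof}
By (D1), the maps $\iota_t=e^{t(\Omega-\chi)/2}\iota$ are defined and uniformly bounded for $t\ge0$. They tend to $\iota$ as $t\to0$ and to $\mathcal Q\iota$ as $t\to\infty$.

On $\tau$-isotypic vectors, $\Omega$ differs from Nelson's Laplacian by a constant. So for $t>0$ the image of $\iota_t$ consists of analytic vectors \cite{Ne}, and $\partial_t\Phi_{\iota_t}=(\Omega-\chi)\Phi_{\iota_t}$. By Lemma \ref{dual}, $e^{t\chi}f_{\iota_t}$ solves the heat equation on $X$, has exponential growth, and has initial value $f_\iota$. Thus $F_{\iota_t}=T_tF_\iota$, which proves the first assertion.

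In particular $F_{\mathcal Q\iota}\ge0$. The second assertion follows by applying the identity just proved to $\mathcal Q\iota$.
\end{proof}

\subsection{The equilibrium}

Put $E=E^{-\Delta^+}_{\lambda+\rho}$ and
\[
f_\lambda(x)=\int_{N_K}E(u^*xu)\,du,\qquad F_\lambda(n)=f_\lambda(n^*n).
\]

\begin{lemma}\label{equil}
The function $F_\lambda$ is finite, continuous and positive on $N/N_K$. It satisfies $T_tF_\lambda=F_\lambda$, and
\[
F_\lambda(1)=\prod_{\alpha\in\Delta_c^+}(\Lambda+\rho_c,\alpha)^{-1},\qquad
\int F_\lambda=\prod_{\alpha\in\Delta^+}(\lambda,\alpha)^{-1}.
\]
\end{lemma}

\begin{proof}
The first formula is \eqref{GK} for $K_\C$, because $\lambda+\rho-\rho_c=\Lambda+\rho_c$. The second is \eqref{GK} for $G_\C$. The function $\log E$ is Lipschitz on $X$, and $N_K$ acts by isometries. Hence $f_\lambda$ is finite everywhere and $\log f_\lambda$ is Lipschitz.

Clearly $f_\lambda$ is $N_K$-invariant. The substitution $u\mapsto aua^{-1}$ gives
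\[
f_\lambda(axa)=a^{2(\lambda+\rho)-4\rho_c}f_\lambda(x)=a^{2\Lambda}f_\lambda(x),
\]
so \eqref{equiv} holds. Finally $e^{tL}E=e^{t\chi}E$ by \eqref{heatE}, and the same holds for $f_\lambda$ by Tonelli's theorem.
\end{proof}

\begin{proposition}\label{limit}
Under the hypotheses of Lemma \ref{flow}, $F_\iota$ is integrable and
\[
F_{\mathcal Q\iota}=\frac{\int F_\iota}{\int F_\lambda}\,F_\lambda .
\]
\end{proposition}

\begin{proof}
Write $F=F_\iota$ and $F'=F_{\mathcal Q\iota}$. We first show that $F'$ is a multiple of $F_\lambda$. Let $c>0$ and $D=\min(F',cF_\lambda)$. Both $F'$ and $F_\lambda$ are fixed by $T_t$, so $T_tD\le D$. The two sides have the same finite integral by Lemma \ref{conserve}, so they are equal almost everywhere.

It follows that the nonnegative continuous function $cF_\lambda-D$ is fixed by $T_t$ almost everywhere. By strict positivity of $T_t$, it is either zero or positive almost everywhere. Thus for each $c>0$, either $F'\ge cF_\lambda$ everywhere or $F'<cF_\lambda$ almost everywhere. Since $F'/F_\lambda$ is continuous, it must be constant. In particular $F'$ is integrable.

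It remains to show that $\int F=\int F'$. Fatou's lemma and Lemma \ref{conserve} give $\int F'\le\int F$. In the other direction, for $c>0$,
\[
\int\min(F,cF_\lambda)=\int T_t\min(F,cF_\lambda)\le\int\min(T_tF,cF_\lambda).
\]
As $t\to\infty$ the right side tends to $\int\min(F',cF_\lambda)\le\int F'$, by dominated convergence. Letting $c\to\infty$ gives $\int F\le\int F'$.
\end{proof}

\subsection{The projection formula}

Let $\Psi$ be the spherical function attached to an isometric embedding of $V_\tau$ in $\pi_\lambda$. The first assertion below is a form of Flensted-Jensen's integral formula \cite{FJ2} (see also \cite{Sun}); we include the short deduction.

\begin{theorem}\label{proj}
One has $F_\Psi=F_\lambda/F_\lambda(1)$. Let $\iota:V_\tau\to\Pi$ be a $K_0$-map into any unitary representation, with $F_\iota\ge0$. Then $\mathcal Q\iota v$ is zero or generates a copy of $\pi_\lambda$, and
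\[
\|\mathcal Q\iota v\|^2=\frac{\prod_{\alpha\in\Delta^+}(\lambda,\alpha)}{\prod_{\alpha\in\Delta_c^+}(\Lambda+\rho_c,\alpha)}\int F_\iota<\infty .
\]
\end{theorem}

\begin{proof}
Take $j$ large in Lemma \ref{twist}, and let $\iota'$ be the resulting embedding of $V_\tau$ in the joint harmonics of $\omega\otimes\omega_j$. Then $F_{\iota'}>0$ by Proposition \ref{weil}. By Proposition \ref{limit}, $F_{\mathcal Q\iota'}$ is a positive multiple of $F_\lambda$.

The vector $\iota'v$ has a square integrable matrix coefficient, so it generates a subrepresentation of the regular representation. By (D2), the image of $\mathcal Q\iota'$ is $\pi_\lambda$-isotypic. As $\tau$ has multiplicity one in $\pi_\lambda$, the function $\Phi_{\mathcal Q\iota'}$ is a multiple of $\Psi$. Since $F_\Psi(1)=1$, the first assertion follows.

For a general $\iota$, Proposition \ref{limit} now shows that $F_{\mathcal Q\iota}$ is a multiple of $F_\Psi$. By Lemma \ref{dual}(1), $\Phi_{\mathcal Q\iota}$ is the same multiple of $\Psi$. A cyclic unitary representation is determined by the matrix coefficient of its cyclic vector, so $\mathcal Q\iota v$ generates $\pi_\lambda$ if it is nonzero. Its norm is found by evaluating Proposition \ref{limit} at $1$ and using Lemma \ref{equil}.
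\end{proof}

\section{Explicit values of zeta integrals}

\begin{proof}[Proof of Theorem \ref{main}]
The projection $P_\pi$ commutes with $\widetilde K\times\widetilde K'$, and $\sH_\sigma$ is irreducible under this group. So it suffices to treat the unit vector $\phi=\iota v$ of Section 3. By Proposition \ref{weil}, Theorem \ref{proj} applies to $\iota$. Hence $\int F_\iota$ is finite, and Proposition \ref{mass} shows that $\ell_\beta>0$ for all $\beta\in\Delta_n^+$. The same two results show that $\|\mathcal Q\phi\|^2$ equals the product in Theorem \ref{main}.

It remains to check that $\mathcal Q\phi=P_\pi\phi$. Since $\Omega=\chi$ on $\pi$, we have $P_\pi=P_\pi\mathcal Q$. So it is enough to show that $\mathcal Q\phi$ is $\pi$-isotypic.

The projection $\mathcal Q$ commutes with $\widetilde G$, so $\mathcal Q\phi$ is $\sigma$-isotypic. Under $G_0$ it generates $\pi_\lambda$. Therefore the representation that it generates under $\widetilde G$ is a quotient of $\operatorname{Ind}_{G_0}^{\widetilde G}\pi_\lambda$, and each of its irreducible constituents contains $\sigma$.

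Now $\sigma|_{K_0}$ is a multiplicity-free sum of $\widetilde K$-conjugates of $\tau$. Only $\tau$ itself occurs in $\pi_\lambda$, because the lowest $K_0$-type of $\pi_\lambda$ is unique. By Frobenius reciprocity, $\sigma$ occurs exactly once in $\operatorname{Ind}_{G_0}^{\widetilde G}\pi_\lambda$. The one constituent containing it is $\pi$, and this completes the proof.
\end{proof}

We now introduce the complex variable. For $\phi\in\sH_\sigma$ put
\[
Z(z,\phi)=\int_G(\omega(g)\phi,\phi)\,\overline{\psi_\pi(g)}\,h(g)^z\,dg .
\]
The integrand descends from $\widetilde G$ to $G$, and the integral converges absolutely for large $\operatorname{Re}z$. Up to an affine change of $z$, it is the doubling integral of the flat section through the Siegel--Weil section of $\phi\otimes\bar\phi$. The formal degree is normalized by $\int_G|(\pi(g)u,u)|^2dg=\|u\|^4/d(\pi)$.

\begin{thmA}
Under the hypotheses of Theorem \ref{main}, for large $\operatorname{Re}z$,
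\[
Z(z,\phi)=\frac{\|\phi\|^2}{d(\pi)}\prod_{\alpha\in\Delta_c^+}\frac{(\lambda,\alpha)}{(\Lambda+\rho_c,\alpha)}\ \prod_{\beta\in\Delta_n^+}\frac{(\lambda,\beta)}{z+\ell_\beta}.
\]
Thus $Z(z,\phi)$ continues to a rational function that is regular at $z=0$, with value $\|P_\pi\phi\|^2/d(\pi)$ there. If \eqref{zeta} converges absolutely, it equals this value.
\end{thmA}

\begin{proof}
Let $j$ be a large multiple of $4$. By Lemma \ref{twist}, $Z(j,\phi)$ is the integral \eqref{zeta} for the joint harmonic $\phi\otimes1$ of the enlarged pair, whose matrix coefficient is square integrable. By Schur orthogonality it equals $\|P_\pi(\phi\otimes1)\|^2/d(\pi)$. Theorem \ref{main} for the enlarged pair now gives the formula at $z=j$.

Since $0<h\le1$, both sides are bounded and holomorphic in a right half-plane. They agree on an infinite arithmetic progression, so they agree identically.

If \eqref{zeta} converges absolutely, then the integral $Z(z,\phi)$ is holomorphic for $\operatorname{Re}z>0$ and continuous up to $z=0$. This gives the last assertion.
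\end{proof}

For $G=U(p,q)$, Harish-Chandra's formula for formal degrees allows us to choose $dg$ so that $d(\pi)=\prod_{\alpha\in\Delta^+}(\lambda,\alpha)\big/\prod_{\alpha\in\Delta_c^+}(\rho_c,\alpha)$. By Weyl's dimension formula, Theorem A then reads
\[
Z(z,\phi)=\frac{\|\phi\|^2}{\dim\sigma}\prod_{\beta\in\Delta_n^+}\frac1{z+\ell_\beta}.
\]

\begin{proof}[Proof of Theorem \ref{equal}]
Put $s=n-r$. Let $\epsilon_i=1$ for $i\le p$ and $\epsilon_i=-1$ for $i>p$, and write $(x;y)=(w_1,\dots,w_n)$. Let $\mu_i$ be the number of $j$ in the same block as $i$ with $0<\lambda_j/\lambda_i<1$. We have
\[
\Lambda_i=\lambda_i-\frac12\sum_{j\ne i}\epsilon_i\epsilon_j\sgn(\lambda_i-\lambda_j),\qquad r-s=\sum_j\epsilon_j\sgn\lambda_j .
\]
Since $w_i=\Lambda_i-\epsilon_i(r-s)/2$, it follows that
\begin{equation}\label{w}
w_i=\sgn(\lambda_i)\big(|\kappa_i|-\mu_i-\tfrac12\big).
\end{equation}
The bracket is nonnegative, because $\mu_i\le|\lambda_i|-\frac12$. So each $w_i$ is zero or has the sign of $\lambda_i$. Hence \eqref{occur} holds, and Theorem \ref{main} applies.

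The $i$th coordinate of $\Lambda+\rho_c=\lambda+\rho_n$ is $\kappa_i-\frac12\sum_j\sgn\lambda_j$, where $j$ runs over the other block. The compact roots therefore contribute $\prod|\kappa_i-\kappa_j|$ to the denominator, the product being over pairs in the same block.

Next consider a pair $i\le p<j$ with $\lambda_i>\lambda_j$. Let $p_+$ be the number of positive entries in the first block and $q_-$ the number of negative entries in the second, so that $r=p_++q_-$. By the table, the corresponding $\ell_\beta$ is
\[
\big(w_i^++p_+-i+\tfrac12\big)+\big(w_j^-+q_--n+j-\tfrac12\big).
\]
By \eqref{w}, the first bracket is $|\kappa_i|$ if $\lambda_i>0$ and $-\mu_i-\frac12$ if $\lambda_i<0$. The second is $|\kappa_j|$ if $\lambda_j<0$ and $-\mu_j-\frac12$ if $\lambda_j>0$. The pairs with $\lambda_i<\lambda_j$ are treated in the same way, exchanging the two blocks and exchanging $r$ and $s$.

Thus, for a pair $\{k,l\}$ in different blocks,
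\[
\ell_\beta=\begin{cases}|\kappa_k-\kappa_l|,&\lambda_k\lambda_l<0,\\ |\kappa_k|-\mu_l-\frac12,&0<\lambda_l/\lambda_k<1.\end{cases}
\]
For fixed $k$, the numbers $\mu_l$ in the second case run through $0,\dots,\nu_k-1$. The product of the corresponding $\ell_\beta$ is $(|\lambda_k|+\frac12)_{\nu_k}$, and the theorem follows.
\end{proof}

For example, take $G=U(2,2)$ and $\lambda_1>\lambda_3>\lambda_2>\lambda_4>0$, so that $\pi$ is generic. Then
\[
c_\pi^2=\frac{\prod_{i<j}|\lambda_i-\lambda_j|}{(\lambda_1-\lambda_2+1)(\lambda_3-\lambda_4+1)(\lambda_1+\frac12)(\lambda_1+\frac32)(\lambda_2+\frac12)(\lambda_3+\frac12)} .
\]

Finally we compare with earlier results. The formula of Theorem \ref{equal} is unchanged on passing to the contragredient, so it does not matter whether $\pi$ or its dual is taken to occur in $\omega$. For holomorphic discrete series of $U(n,1)$ it gives \cite[Theorem 1.1]{LL}. For $U(2,1)$ it gives \cite[Theorem 1.1]{Liu}, with one correction to the arXiv version of that paper. In case (3) there, the denominator should be $\mu_2(\mu_1+1)$, in agreement with the contragredient case (7). The discrepancy comes from the computation (C1, II), where the exponent of $\cosh t$ should be $2i-2\mu_1-4$.

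\end{document}
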